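\documentclass[a4paper,12pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bnabla}{\boldsymbol{\nabla}}

\begin{document}
\title{Generalized Cochran invariants and the Seifert operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a $2$-component link of linking number $1$, S.~A.~Melikhov expressed the coefficients at $uv^{2n-1}$
of the reduced two-variable Conway polynomial through generalized Cochran invariants.
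His proof passes through the Cochran pairing in the infinite cyclic cover of one component.
We give a short proof which uses no covering spaces: it consists in differentiating one determinant
and summing one geometric series.
The computation also corrects the constant in the formula, where a sign depending on the genus of
a Seifert surface has to be replaced by the factor $2$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Two-variable Conway polynomial}
Throughout, $L=(K_1,K_2)$ is an oriented smooth (equivalently, PL) link in $S^3$, Seifert surfaces are
connected, and
\[u=x-x^{-1},\qquad v=y-y^{-1},\qquad w=xy^{-1}+x^{-1}y.\]
The {\it Conway potential function} $\Omega_L(x,y)$ is a normalized form of the Alexander polynomial
\cite{Ha}; one of its constructions is recalled in \S\ref{potential}.
It is a Laurent polynomial invariant under $(x,y)\mapsto(-x^{-1},-y^{-1})$, and so there is exactly one
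pair of polynomials $P$, $Q$ such that%
\footnote{Put $\xi=x+x^{-1}$ and $\eta=y+y^{-1}$. As $\xi^2=u^2+4$ and $\eta^2=v^2+4$, the ring
$\Q[x^{\pm1},y^{\pm1}]$ is a free $\Q[u,v]$-module on $1,\xi,\eta,\xi\eta$.
The involution fixes $u,v$ and negates $\xi,\eta$, so its invariants are freely generated by $1$ and
$\xi\eta=2w+uv$. The coefficients of $P$ and $Q$ are in fact integers, but we do not need this.}
\begin{equation}\label{PQ}
\Omega_L(x,y)=P(u,v)+\tfrac w2\,Q(u,v).
\end{equation}
This is Melikhov's variant \cite[\S1.2]{M1} of a decomposition due to Kidwell \cite[Theorem 2]{Ki}.
Following \cite{M1}, we call $\bnabla_L:=P+Q$ the {\it two-variable Conway polynomial} of $L$.
Its {\it reduced} version is the power series
\[\frac{\bnabla_L(u,v)}{\nabla_{K_1}(u)\,\nabla_{K_2}(v)}=\sum_{i,j\ge0}\alpha_{ij}(L)\,u^iv^j,\]
where $\nabla_K$ denotes the Conway polynomial of a knot $K$.

\subsection{Coefficients in linking number 1}
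If $\lk(L)=0$, the numbers $\alpha_{1,2n-1}(L)$ agree up to sign with Cochran's derived invariants
\cite{Co}; see \cite[Theorem 9.5]{M1}.
The main theorem of \cite{M1} describes them geometrically when $\lk(L)=1$.
It is applied in \cite{M2} to Rolfsen's problem of whether every topological knot is isotopic to the unknot.

Every link with $\lk(L)=1$ bounds Seifert surfaces $F_1$, $F_2$ which meet transversely in a single
{\it clasp}, i.e.\ an arc running from $K_1$ to $K_2$ \cite{AADG}.
Let $g_i$ be the genus of $F_i$.
A {\it symplectic basis} for $F_1$ is a system of oriented simple closed curves $A_1,\dots,A_{2g_1}$ in $F_1$
whose only intersections are one transverse point of each pair $A_{2i-1}$, $A_{2i}$, with
$A_{2i-1}\cdot A_{2i}=1$.
The {\it generalized Cochran invariants} $\beta^{k,l}_F$ are linking numbers of curves obtained by
repeatedly intersecting surfaces with $F$; the definition is in \S\ref{cochran}.

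\begin{mainthm}\label{main}
Suppose that $\lk(L)=1$. Let $F_1$, $F_2$ be Seifert surfaces for $K_1$, $K_2$ meeting transversely in
a single clasp, and let $A_1,\dots,A_{2g_1}$ be a symplectic basis for $F_1$ which misses the clasp.
Then for every $n\ge1$
\[\alpha_{1,2n-1}(L)=2\,(-1)^n\sum_{i=1}^{g_1}\beta_{F_2}^{n-1,\,n}(A_{2i},A_{2i-1}).\]
\end{mainthm}

\begin{remark}
In \cite{M1} (Introduction and Theorem 8.5) this formula is stated, under the same hypotheses and with
the same sum, with $(-1)^{n+g_1}$ in place of $2(-1)^n$.
With that constant it is false, as Example \ref{example} shows.
The discrepancy comes from two slips at the end of the original proof, which are located in
Remark \ref{slips}; once they are repaired, that proof also yields Theorem \ref{main}.
\end{remark}

\subsection{Earlier work and the method}
The only earlier proof that we know is the one in \cite{M1}.
It starts from the Cooper--Cimasoni determinant for $\Omega_L$ and passes to a Schur complement, which
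involves the inverse of an Alexander matrix $M$ of $K_2$.
We begin in the same way.
The bulk of the work in \cite{M1} goes into relating $M^{-1}$ to the $\beta^{k,l}_F$.
This takes the Cochran pairing in the infinite cyclic cover \cite[\S4]{M1}, its computation by
Przytycki and Yasuhara \cite{PY}, \cite[\S5]{M1}, and a geometric expansion of the pairing together with
recurrences among the $\beta^{k,l}_F$ \cite[\S6]{M1}.

None of this is needed here.
The coefficients $\alpha_{1j}$ are read off from $\partial\Omega_L/\partial x$ at $x=1$.
This derivative is a trace, which sees only the skew-symmetric part of $M^{-1}$.
That part is the sum of a geometric series whose terms are the $\beta_F^{k,k+1}$ (Lemma \ref{key}).

The operator $T$ that we use goes back to Seifert \cite{Se}.
Computing iterated derivatives by means of its powers is an idea of Cochran \cite[\S8]{Co}, developed
in \cite{GL}, \cite[\S4]{TY} and \cite[Proposition 6.7]{M1}.
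Expansions of the inverse Alexander matrix are deduced from the covering space theory in
\cite[\S4]{TY} and \cite[Proposition 6.8]{M1}, and Lemma \ref{key} could be extracted from the latter.
What is new is its direct proof, and the observation that it suffices for Theorem \ref{main}.
Apart from textbook facts on Seifert matrices, the proof quotes only the Cooper--Cimasoni construction of
$\Omega_L$.

\section{Generalized Cochran invariants}\label{cochran}

Let $F$ be a Seifert surface for a knot $K$, and let $H=H_1(F;\R)$, with its nondegenerate skew-symmetric
intersection form $c\cdot c'$.
We write $c^+$ for the pushoff of a cycle $c$ to the positive side of $F$.
With the usual right-hand conventions, which are also those of \cite{M1},
\begin{equation}\label{seifert}
\lk(c^+,c')-\lk(c'^+,c)=c\cdot c'.
\end{equation}

A $1$-cycle $A$ in $S^3\setminus F$ has $\lk(A,K)=0$, so it bounds a $2$-chain $\zeta$ in $S^3\setminus K$
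transverse to $F$.
The {\it derivative} $D(A)$ is the cycle $\zeta\cap F$, oriented so that
\begin{equation}\label{derivative}
D(A)\cdot c=\zeta\cdot c=\lk(A,c)\qquad\text{for all }c\in H.
\end{equation}
This relation determines the class of $D(A)$ in $H$, which we denote by the same symbol.
Put $A^{(0)+}=A$ and $A^{(k+1)}=D(A^{(k)+})$.
For $1$-cycles $A$, $B$ in $S^3\setminus F$ and for $k\ge0$, $l\ge1$ one defines \cite[\S6]{M1}
\[\beta_F^{k,l}(A,B)=\lk\big(A^{(k)+},B^{(l)}\big).\]

The {\it Seifert operator} $T\colon H\to H$ is given by $Tc=D(c^+)$.
For an operator $X$ on $H$ let $X^*$ be its adjoint: $X^*c\cdot c'=c\cdot Xc'$.
By \eqref{derivative} and skew-symmetry,
\begin{equation}\label{T}
Tc\cdot c'=\lk(c^+,c'),\qquad T^*c\cdot c'=-\lk(c'^+,c).
\end{equation}
So \eqref{seifert} says that $T+T^*=1$; in particular, $T$ and $T^*$ commute.
Writing $a=D(A)$ and $b=D(B)$, we have $A^{(k+1)}=T^ka$ and $B^{(k+1)}=T^kb$.
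Hence \eqref{derivative} gives
\begin{equation}\label{beta}
\beta_F^{k,k+1}(A,B)=A^{(k+1)}\cdot B^{(k+1)}=T^ka\cdot T^kb=(TT^*)^ka\cdot b.
\end{equation}

\begin{lemma}\label{key}
Let $e_1,\dots,e_{2g}$ be a basis of $H_1(F)$, let $V=\big(\lk(e_i^+,e_j)\big)$, and let $M=yV-y^{-1}V^T$.
For a $1$-cycle $A$ in $S^3\setminus F$ let $\lambda_A$ be the row $\big(\lk(A,e_j)\big)_j$.
Then for real $y$ close to $1$ the matrix $M$ is invertible, and
\[\lambda_BM^{-1}\lambda_A^T-\lambda_AM^{-1}\lambda_B^T
=(y+y^{-1})\sum_{k\ge0}(-v^2)^k\,\beta_F^{k,k+1}(A,B).\]
\end{lemma}

\begin{proof}
Let $N=yT+y^{-1}T^*$. By \eqref{T}, $M=(Ne_i\cdot e_j)$.
At $y=1$ we have $N=1$, so $N$ and $M$ are invertible for $y$ close to $1$.
As $\lambda_A=(a\cdot e_j)_j$, the row $\lambda_AM^{-1}$ lists the coordinates of $N^{-1}a$, and therefore
$\lambda_AM^{-1}\lambda_B^T=b\cdot N^{-1}a$.
Thus the left hand side equals
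\[a\cdot N^{-1}b-b\cdot N^{-1}a=\big((N^*)^{-1}+N^{-1}\big)a\cdot b.\]
The operator $N^*=yT^*+y^{-1}T$ commutes with $N$, and
\[N+N^*=y+y^{-1},\qquad NN^*=(T+T^*)^2+v^2TT^*=1+v^2TT^*.\]
Consequently
\[(N^*)^{-1}+N^{-1}=(N+N^*)(NN^*)^{-1}=(y+y^{-1})\sum_{k\ge0}(-v^2)^k(TT^*)^k,\]
and \eqref{beta} finishes the proof.
\end{proof}

\section{Conway potential function}\label{potential}

For a knot $K$ with Seifert matrix $V$ one has $\nabla_K(v)=\det(yV-y^{-1}V^T)$ \cite{Ka};
this is an even polynomial in $v$ with constant term $1$.
The analogous construction of $\Omega_L$ is as follows.

\begin{theorem}[Cooper \cite{Coo}, Cimasoni \cite{Ci}; see also \cite{DMO}]\label{CC}
Let $F_1$, $F_2$ be Seifert surfaces for $K_1$, $K_2$ which meet transversely in a nonempty disjoint union of
clasps. For $\epsilon,\delta=\pm1$ let $S^{\epsilon\delta}$ be the matrix of the form
$\lk(c^{\epsilon\delta},c')$ in a basis of $H_1(F_1\cup F_2)$, where $c^{\epsilon\delta}$ is $c$ pushed to
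the side $\epsilon$ of $F_1$ and to the side $\delta$ of $F_2$. Then
\[\Omega_L(x,y)=\sigma\,u^{\chi(F_2)-1}v^{\chi(F_1)-1}
\det\Big(-\sum_{\epsilon,\delta}\epsilon\delta\,x^\epsilon y^\delta S^{\epsilon\delta}\Big),\]
where $\sigma$ is the product of the signs with which the clasps contribute to $\lk(L)$.
\end{theorem}

From now on we assume the hypotheses of Theorem \ref{main}.
Choose curves $e_1,\dots,e_{2g_2}$ in $F_2$ which miss the clasp and form a basis of $H_1(F_2)$.
Let $V_1$ and $V_2$ be the Seifert matrices of $F_1$ and $F_2$ in the bases $(A_i)$ and $(e_j)$, and put
\[M_1=xV_1-x^{-1}V_1^T,\qquad M_2=yV_2-y^{-1}V_2^T,\qquad\Lambda=\big(\lk(A_i,e_j)\big).\]

\begin{corollary}\label{block}
(a) $\Omega_L(x,y)=\det\begin{pmatrix}M_1&u\Lambda\\ v\Lambda^T&M_2\end{pmatrix}$.
\smallskip

(b) $\dfrac{\partial\Omega_L}{\partial x}(1,y)=(y+y^{-1})\,\nabla_{K_2}(v)\displaystyle\sum_{j\ge0}\alpha_{1j}(L)\,v^j$
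for $y$ close to $1$.
\end{corollary}

\begin{proof}[Proof. (a)]
There is one clasp, so $\sigma=\lk(L)=1$, and the $A_i$ and $e_j$ together form a basis of $H_1(F_1\cup F_2)$.
Writing $V_i^+=V_i$ and $V_i^-=V_i^T$, we have
\[S^{\epsilon\delta}=\begin{pmatrix}V_1^\epsilon&\Lambda\\ \Lambda^T&V_2^\delta\end{pmatrix},\qquad
\sum_{\epsilon,\delta}\epsilon\delta\,x^\epsilon y^\delta S^{\epsilon\delta}
=\begin{pmatrix}vM_1&uv\Lambda\\ uv\Lambda^T&uM_2\end{pmatrix}.\]
These matrices have even size, so the minus sign in Theorem \ref{CC} has no effect.
The factor $u^{-2g_2}v^{-2g_1}$ cancels $v$ from the first $2g_1$ rows and $u$ from the other $2g_2$ rows.
\end{proof}

\begin{proof}[(b)]
The substitution $x\mapsto-x$ negates the first $2g_1$ rows in (a), so it preserves $\Omega_L$.
It also negates $u$ and $w$.
By the uniqueness in \eqref{PQ}, $P$ is even and $Q$ is odd in $u$.
At $x=1$ we have $u=0$, $du/dx=2$ and $w=y+y^{-1}$, so differentiating \eqref{PQ} gives
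\[\frac{\partial\Omega_L}{\partial x}(1,y)=(y+y^{-1})\,\frac{\partial Q}{\partial u}(0,v).\]
Since $P$ and $\nabla_{K_1}$ are even in $u$ and $\nabla_{K_1}(0)=1$, the coefficient at $u$ of the reduced
polynomial is $\frac{\partial Q}{\partial u}(0,v)/\nabla_{K_2}(v)$.
\end{proof}

\section{Differentiation: linking number 1}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $y$ close to $1$ and let $R=\Lambda M_2^{-1}\Lambda^T$.
Taking the Schur complement of $M_2$ in Corollary \ref{block}(a), we get
\begin{equation}\label{schur}
\Omega_L(x,y)=\nabla_{K_2}(v)\,\det(M_1-uvR).
\end{equation}
At $x=1$ the matrix $M_1-uvR$ equals $J:=V_1-V_1^T$, and its derivative in $x$ equals $V_1+V_1^T-2vR$.
By \eqref{seifert}, $J$ is block diagonal with blocks
$\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$.
So $\det J=1$, and $\tr(J^{-1}X)=\sum_i(X_{2i-1,2i}-X_{2i,2i-1})$ for every matrix $X$.
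Jacobi's formula for the derivative of a determinant now gives
\[\frac{\partial}{\partial x}\det(M_1-uvR)\Big|_{x=1}=\tr\big(J^{-1}(V_1+V_1^T-2vR)\big)
=-2v\sum_{i=1}^{g_1}(R_{2i-1,2i}-R_{2i,2i-1}).\]
We have $R_{ij}=\lambda_{A_i}M_2^{-1}\lambda_{A_j}^T$, so Lemma \ref{key} applies to each summand, with
$F=F_2$, $A=A_{2i}$ and $B=A_{2i-1}$.
Comparing with Corollary \ref{block}(b) and cancelling $(y+y^{-1})\nabla_{K_2}(v)$, we obtain
\[\sum_{j\ge0}\alpha_{1j}(L)\,v^j=-2v\sum_{k\ge0}(-v^2)^k\sum_{i=1}^{g_1}\beta_{F_2}^{k,k+1}(A_{2i},A_{2i-1})\]
for all small $v$. The theorem is the equality of the coefficients at $v^{2n-1}$.
\end{proof}

\begin{example}\label{example}
Clasp two disks positively and attach two bands to each, so as to get surfaces $F_1$, $F_2$ of genus one.
By twisting the bands and passing them through one another we can arrange, for any given integer $m$, that
\[V_1=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad V_2=\begin{pmatrix}m&1\\0&1\end{pmatrix},\qquad
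\Lambda=\begin{pmatrix}1&0\\0&1\end{pmatrix}.\]
Then $\nabla_{K_1}=1$, $\nabla_{K_2}=1+mv^2$, and \eqref{schur} gives $\Omega_L=1+mv^2+u^2v^2+uvw$.
Thus $Q=2uv$, whence $\sum_j\alpha_{1j}v^j=2v/(1+mv^2)$ and $\alpha_{1,2n-1}=2(-m)^{n-1}$.

On the other hand, $D(A_1)=-e_2$, $D(A_2)=e_1$ and $\det T=m$, so $\beta_{F_2}^{n-1,n}(A_2,A_1)=-m^{n-1}$.
This agrees with Theorem \ref{main}.
The formula as printed in \cite{M1} would give $\alpha_{11}=-1$ instead of $2$.
Moreover, adding a trivial handle to $F_1$ in a ball disjoint from $F_2$ raises $g_1$ by one but changes
neither $L$ nor the sum in Theorem \ref{main}.
So no factor $(-1)^{g_1}$ can be present, whatever the conventions.
\end{example}

\begin{remark}\label{slips}
In the proof of \cite[Theorem 8.5]{M1} the determinant is expanded over permutations.
The one permutation that contributes is a product of $g_1$ transpositions, and its sign is left out there.
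The outcome is then matched with a multiple of $w$, whereas the definition \eqref{PQ} calls for $w/2$.
The first slip produces the factor $(-1)^{g_1}$, and the second loses the factor $2$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AADG} J. Amundsen, E. Anderson, C. W. Davis and D. Guyer,
{\it The C-complex clasp number of links}, Rocky Mountain J. Math. {\bf 50} (2020); arXiv:1907.12472.

\bibitem{Ci} D. Cimasoni, {\it A geometric construction of the Conway potential function},
Comment. Math. Helv. {\bf 79} (2004), 124--146.

\bibitem{Co} T. D. Cochran, {\it Geometric invariants of link cobordism},
Comment. Math. Helv. {\bf 60} (1985), 291--311.

\bibitem{Coo} D. Cooper, {\it The universal abelian cover of a link}, Low-dimensional topology (Bangor, 1979),
London Math. Soc. Lecture Note Ser. {\bf 48}, Cambridge Univ. Press, 1982, 51--66.

\bibitem{DMO} C. W. Davis, T. Martin and C. Otto, {\it Moves relating C-complexes: a correction to Cimasoni's
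``A geometric construction of the Conway potential function''}, Topology Appl. {\bf 302} (2021); arXiv:2105.10495.

\bibitem{GL} P. Gilmer and C. Livingston, {\it An algebraic link concordance group for $(p,2p-1)$-links in
$S^{2p+1}$}, Proc. Edinburgh Math. Soc. {\bf 34} (1991), 455--462.

\bibitem{Ha} R. Hartley, {\it The Conway potential function for links},
Comment. Math. Helv. {\bf 58} (1983), 365--378.

\bibitem{Ka} L. H. Kauffman, {\it The Conway polynomial}, Topology {\bf 20} (1981), 101--108.

\bibitem{Ki} M. E. Kidwell, {\it On the two-variable Conway potential function},
Proc. Amer. Math. Soc. {\bf 98} (1986), 485--494.

\bibitem{M1} S. A. Melikhov, {\it Two-variable Conway polynomial and Cochran's derived invariants},
arXiv:math/0312007 (references are to the version with this title).

\bibitem{M2} S. A. Melikhov, {\it Is every knot isotopic to the unknot?}, arXiv:2406.09365.

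\bibitem{PY} J. H. Przytycki and A. Yasuhara, {\it Linking numbers in rational homology $3$-spheres, cyclic
branched covers and infinite cyclic covers}, Trans. Amer. Math. Soc. {\bf 356} (2004), 3669--3685.

\bibitem{Se} H. Seifert, {\it \"Uber das Geschlecht von Knoten}, Math. Ann. {\bf 110} (1935), 571--592.

\bibitem{TY} T. Tsukamoto and A. Yasuhara, {\it A factorization of the Conway polynomial and covering linkage
invariants}, J. Knot Theory Ramifications {\bf 16} (2007), 631--640; arXiv:math/0405481.

\end{thebibliography}
\end{document}
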